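\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{\rule{1ex}{1.4ex}}\vspace{1em}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{{\bf Double periodicity and modular invariance for conformal
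full field algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra satisfying the
uniqueness-of-vacuum, complete reducibility and $C_2$-cofiniteness
conditions. Huang and Kong proved that the genus-one correlation functions
of the diagonal conformal full field algebra over $V\otimes V$ are modular
invariant, by expressing the action of $\tau\mapsto-1/\tau$ on traces of
intertwining operators in terms of braiding matrices. We give a short proof
in which no matrix element of this action is computed. We show that, up to a
scalar, only one combination of products of chiral and antichiral one-point
functions has doubly periodic two-point functions. We also include proofs of
convergence, double periodicity and the criteria for modular invariance for
an arbitrary conformal full field algebra over $V^L\otimes V^R$.
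\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper, we give a new proof of the modular invariance theorem of
Huang and Kong \cite{HK2}. Let $V^L$ and $V^R$ be simple vertex operator
algebras satisfying Conditions \ref{vac}--\ref{c2} below, and let $F$ be a
conformal full field algebra over $V^L\otimes V^R$ in the sense of
\cite{HK1}. The theorem has three parts.
(i) The $q_\tau$-$\overline{q_\tau}$-traces of the geometrically modified
correlation functions of $F$ converge and extend to doubly periodic
functions.
(ii) These functions are modular invariant if and only if the two central
charges agree modulo $24$ and the structure constants of $F$ satisfy a finite
linear system.
(iii) They are modular invariant when $V^L=V^R=V$ and $F$ is the diagonal
algebra $\bigoplus_aW^a\otimes W^{a'}$ constructed in \cite{HK1}.
These are Theorems \ref{periodic}, \ref{criterion} and \ref{main} below.

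The difficulty lies in (iii). In \cite{HK2}, it is overcome by computing the
monodromy of chiral two-point functions, solving for the matrix of the
modular transformation $S$ on one-point functions, and deriving a symmetry of
this matrix from identities among fusing and braiding matrices. Kong \cite{K}
put the formula for $S$ in graphical form and translated modular invariance
into the language of modular tensor categories. Starting from this
translation, Kong and Runkel \cite{KR} reduced the modular invariance of a
simple algebra to a condition on its quantum dimension. There are also purely
categorical constructions of invariant correlators, by three-dimensional
topological field theory \cite{FFFS, FjFRS} and by string nets \cite{SY}. To
apply them to traces of intertwining operators, one must first identify the
analytic action of $S$ with the categorical one.

We replace the determination of $S$ by a uniqueness theorem. Call a
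combination $\phi$ of products of chiral and antichiral one-point functions
\emph{periodic} if the two-point functions
$\phi(\BY(u;z,\bar z)u';\tau)$ have periods $1$ and $\tau$. The trace over
$F$ is periodic, and so is its $S$-transform, since $S$ only exchanges the two
periods. We prove that the periodic functions form a one-dimensional space.
So $S$ multiplies the trace over $F$ by a scalar, and evaluation at $\tau=i$
shows that the scalar is $1$.

The uniqueness theorem comes from looking at a single coefficient, that of
$q_\tau^{-c/24}$. In a chiral two-point function of $W^a$ and $W^{a'}$, this
coefficient detects only the trace over $V$. After the translation
$z\mapsto z-\tau$, it detects only the trace over $W^a$. The period $\tau$
therefore lets the trace over $V$ control all the others.

Besides the construction of $F$, we use Huang's theorems on chiral genus-one
functions \cite{H2} and two genus-zero facts, associativity \cite{H1} and
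rigidity \cite{H4}. Rigidity enters only through the nondegeneracy of one
pairing (Lemma \ref{nondeg}). A statement of this kind is already needed to
define $F$, and Etingof and Penneys \cite{EP} have given a proof of rigidity
that does not involve genus one. The argument makes no use of braiding
matrices, identities among fusing matrices, the Verlinde formula or the
nondegeneracy of the braiding, and it quotes no result of \cite{HK2}. The
symmetry of $S$ proved there becomes a corollary. The explicit formula for $S$
is neither needed nor reproved.

Several ideas are taken from earlier work. The model for the uniqueness
argument is the case of a holomorphic vertex operator algebra, where Zhu's
space of one-point functions \cite{Z} is one-dimensional. Comparing the two
periods of a two-point function by means of $S$ goes back to Verlinde \cite{V}
and Moore and Seiberg \cite{MS}, and was made rigorous by Huang \cite{H3}.
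McRae \cite{M} used this method to prove factorizability, and Gibney and
Krashen \cite[Proposition 7.1]{GK} used it to exclude transparent simple
currents. Proposition \ref{chiral} below is an argument of the same family.
Our treatment of (i) and (ii) follows the outline of \cite{HK2}. The new part
is Theorem \ref{unique} and its proof.

The paper is organized as follows. Sections 1 and 2 collect the genus-zero and
chiral genus-one results that we quote. In Section 3 we prove (i) and (ii). In
Section 4 we study the coefficient of $q_\tau^{-c/24}$ in chiral two-point
functions. In Section 5 we prove the uniqueness theorem and deduce (iii).

\section{Conformal full field algebras}

In this section, we fix notation and recall the genus-zero theory. Every
vertex operator algebra $V$ in this paper is simple and satisfies the
following conditions.

\begin{cond}[uniqueness of vacuum]\label{vac}
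{\rm $V$ has no negative weights, $V_{(0)}=\C\one$, and the weight $0$ occurs
in no irreducible module inequivalent to $V$.}
\end{cond}

\begin{cond}[complete reducibility]
{\rm All $\N$-gradable weak $V$-modules are direct sums of irreducible ones.}
\end{cond}

\begin{cond}[$C_2$-cofiniteness]\label{c2}
{\rm The elements $u_{-2}v$, $u,v\in V$, span a subspace of finite
codimension.}
\end{cond}

We use the following standard facts \cite{FHL, DLM}. There are finitely many
inequivalent irreducible modules $W^a$, $a\in\A$. We write $W^e=V$ and
$W^{a'}=(W^a)'$, so that $e'=e$. The central charge $c$ and the lowest weights
$h_a=h_{a'}$ are rational. The space $\V_{ab}^d$ of intertwining operators of
type $\binom{W^d}{W^a\,W^b}$ is finite-dimensional. The spaces $\V_{ea}^b$,
$\V_{ae}^b$ and $\V_{a'b}^e$ are one-dimensional if $b=a$ and zero otherwise.
We fix nonzero elements $\Y_{ae}^a\in\V_{ae}^a$ and $\Y_{a'a}^e\in\V_{a'a}^e$.

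\begin{thm}[\cite{H1, H4}]\label{genus0}
The $V$-modules form a semisimple rigid tensor category with
$\Hom(W^a\boxtimes W^b,W^d)=\V_{ab}^d$, in which the dual of $W^a$ is
$W^{a'}$. Its associativity isomorphisms are given by the unique linear
isomorphisms
\[
\bigoplus_{p}\V_{pa_3}^{a_4}\otimes\V_{a_1a_2}^{p}\longrightarrow
\bigoplus_{d}\V_{a_1d}^{a_4}\otimes\V_{a_2a_3}^{d},\qquad
\Y\otimes\X\longmapsto\sum_j\Y^1_j\otimes\Y^2_j,
\]
such that, for real $x_1>x_2>x_1-x_2>0$,
\begin{equation}\label{assoc}
\Y(\X(w_1,x_1-x_2)w_2,x_2)=\sum_j\Y^1_j(w_1,x_1)\Y^2_j(w_2,x_2).
\end{equation}
\end{thm}

Take $\Y\in\V_{pa}^a$ and $\X\in\V_{aa'}^p$. The component of
$\sum_j\Y^1_j\otimes\Y^2_j$ with $d=e$ is a multiple of
$\Y_{ae}^a\otimes\Y_{a'a}^e$. We denote the coefficient by
$\langle\Y,\X\rangle$.

\begin{lemma}\label{nondeg}
The pairing $\langle\cdot,\cdot\rangle:\V_{pa}^a\times\V_{aa'}^p\to\C$ is
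nondegenerate.
\end{lemma}
\pf
Let $\iota:V\to W^{a'}\boxtimes W^a$ be the coevaluation. By rigidity,
\[
\X\longmapsto\X^\flat=(\X\boxtimes1)\circ(1\boxtimes\iota)
\]
is a bijection from $\V_{aa'}^p$ to $\Hom(W^a,W^p\boxtimes W^a)$. The image of
$\iota$ is the unique copy of $V$ in $W^{a'}\boxtimes W^a$. So by
(\ref{assoc}), the scalar $\Y\circ\X^\flat$ is $\langle\Y,\X\rangle$ times a
nonzero constant depending only on $a$. In a semisimple category the
composition pairing $(\Y,\X^\flat)\mapsto\Y\circ\X^\flat$ is nondegenerate.
\epfv

Now let $F=\bigoplus_{r,s}F_{(r,s)}$ be a conformal full field algebra over
$V^L\otimes V^R$, with vacuum $\one$ and full vertex operator map $\BY$. We
refer to \cite[Sections 1 and 2]{HK1} for the axioms and list the properties
that we need.
\begin{enumerate}
\item[(F1)] $F=\bigoplus_nW_n^L\otimes W_n^R$ is a finite direct sum, with
$W^L_n$ and $W^R_n$ irreducible, and $F_{(r,s)}=0$ unless $r-s\in\Z$.
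\item[(F2)] $\BY(w^L\otimes w^R;x,\bar x)$ is a finite sum of operators
$\Y^L(w^L,x)\otimes\Y^R(w^R,\bar x)$, where $\Y^L$ and $\Y^R$ are intertwining
operators and $\log\bar x=\overline{\log x}$. The sum does not depend on the
choice of $\log x$, and $\BY(\one;x,\bar x)$ is the identity.
\item[(F3)] $\BY$ is associative: applying Theorem \ref{genus0} to the left
and right factors turns the iterate of $\BY$ with itself into the product.
\item[(F4)] The products $\BY(u_1;x_1,\bar x_1)\cdots\BY(u_k;x_k,\bar x_k)$
converge for $|x_1|>\dots>|x_k|>0$. Their matrix coefficients extend to
single-valued real-analytic functions of distinct nonzero $x_1,\dots,x_k$,
which are symmetric in the pairs $(u_j,x_j)$. We denote these genus-zero
correlation functions, viewed as operators, by
$m_k(u_1,\dots,u_k;x_1,\dots,x_k)$.
\end{enumerate}

\begin{thm}[{\cite[Section 3]{HK1}}]\label{diagonal}
Let $\{\Y_{ab;l}^p\}_l$ be a basis of $\V_{ab}^p$, and let
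$\{\Y_{a'b';l}^{\prime\,p'}\}_l$ be the dual basis of $\V_{a'b'}^{p'}$ for the
nondegenerate pairing constructed in \cite{HK1}. Then
$F=\bigoplus_{a}W^a\otimes W^{a'}$ is a conformal full field algebra over
$V\otimes V$, where $\BY$ is given on
$(W^a\otimes W^{a'})\otimes(W^b\otimes W^{b'})$ by
$\sum_{p,l}\Y_{ab;l}^p\otimes\Y_{a'b';l}^{\prime\,p'}$.
\end{thm}

We call this the \emph{diagonal} algebra. Of the two families of intertwining
operators we shall use only that both are bases.

\section{Chiral genus-one correlation functions}

In this section, we state the results of \cite{H2} that we need. Put
$q_z=e^{2\pi iz}$, $q_z^r=e^{2\pi irz}$ and $q=q_\tau$, where $\Im\tau>0$. Let
\[
\U(x)=x^{L(0)}(2\pi i)^{L(0)}\exp\Bigl(-\sum_{j>0}A_jL(j)\Bigr),
\]
where $\arg(2\pi i)=\pi/2$ and
$\exp(\sum_{j>0}A_jy^{j+1}\partial_y)y=\frac1{2\pi i}\log(1+2\pi iy)$. For an
intertwining operator $\Y$, write
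\[
\Y[w]=\Y(\U(1)w,1),\qquad
\Y[w,z]=\Y(\U(q_z)w,q_z)=q_z^{L(0)}\Y[w]q_z^{-L(0)}.
\]
A \emph{chiral trace} is a series
\begin{multline}\label{trace}
\tr\Y_1[w_1,z_1]\cdots\Y_k[w_k,z_k]\,q^{L(0)-c/24}\\
=q^{-c/24}\tr\Y_1[w_1]\xi_1^{L(0)}\cdots\Y_k[w_k]\xi_k^{L(0)},
\end{multline}
where $\xi_j=q_{z_{j+1}-z_j}$ and $z_{k+1}=z_1+\tau$. We consider it on three
open sets $C_k\subset D_k\subset X_k$ of points $(z_1,\dots,z_k;\tau)$:
\begin{align*}
X_k&=\{z_i-z_j\notin\Z+\Z\tau\text{ for }i\ne j\},\\
D_k&=X_k\cap\{|\Im(z_i-z_j)|<\Im\tau\text{ for all }i,j\},\\
C_k&=\{\Im z_1<\dots<\Im z_k<\Im z_1+\Im\tau\}.
\end{align*}
For $k=1$ and $\Y\in\V_{pb}^b$, the trace is independent of $z_1$, and we
denote it by $\Phi_\Y(w;\tau)$. Let $\B(W^p)$ be the finite-dimensional space
of functions of $(w,\tau)$ spanned by the $\Phi_\Y$ for $b\in\A$ and
$\Y\in\V_{pb}^b$.

\begin{thm}[{\cite[Sections 4 and 7]{H2}}]\label{huang}
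{\rm(a)} A chiral trace converges absolutely on $C_k$ and can be continued
analytically along every path in $X_k$.

{\rm(b)} Suppose that the product of $\Y_{k-1}$ and $\Y_k$ equals the iterate
of $\Y$ and $\X$ as in {\rm(\ref{assoc})}. If $z=z_{k-1}-z_k$ is sufficiently
small, then on $C_k$ the trace {\rm(\ref{trace})} equals the absolutely
convergent series in $z$ obtained by replacing the last two operators by
$\Y[\X(w_{k-1},z)w_k,z_k]$.

{\rm(c)} $\B(W^p)$ is preserved by the operator
\[
(Sf)(w;\tau)=f\bigl((-1/\tau)^{L(0)}w;-1/\tau\bigr),
\qquad 0<\arg(-1/\tau)<\pi.
\]
\end{thm}

In (b) we take $-\pi<\arg z<0$, so that $\log(2\pi iz)$ is real when
$q_z-1>0$. Finite sums of products or iterates are covered by (b), by taking
direct sums as intermediate modules. In (a), the right-hand side of
(\ref{trace}) converges absolutely as a multiple series. Indeed, for
irreducible modules it is a monomial times the Laurent series of a holomorphic
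function on $0<|\xi_j|<1$. So we may use the cyclicity of the trace. The
operator $S$ in (c) is invertible, with
\[
(S^{-1}f)(w;\tau)=f(\tau^{-L(0)}w;-1/\tau),\qquad 0<\arg\tau<\pi.
\]

By a \emph{$q$-expansion} of a function $g(z;\tau)$ we mean an absolutely
convergent expansion $\sum_rg_r(z)q^{r-c/24}$, where $r$ runs over finitely
many sets $h+\N$ with $h$ real. The coefficients are unique, as one sees by
letting $\Im\tau\to\infty$.

\begin{lemma}\label{expansion}
The continuation of a chiral trace over $W^b$ along any path in $D_k$ has a
$q$-expansion. Its coefficient $g_r$ is the continuation of
$\tr_{W^b_{(r)}}\Y_1[w_1,z_1]\cdots\Y_k[w_k,z_k]$.
\end{lemma}
\pf
The set $D_k$ is fibered in half-planes over
$\{z_i-z_j\notin\Z\text{ for }i\neq j\}$. Its pull-back to the universal cover
of this base is simply connected, so the trace extends to a holomorphic
function $g$ on the pull-back. The function $q^{c/24-h_b}g$ has period $1$ in
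$\tau$ on $C_k$, hence everywhere. Thus it has an absolutely convergent
Fourier series on each fiber, and the coefficients are holomorphic on the
cover. They are determined by their values on $C_k$.
\epfv

Finally, on a connected open subset of $\C^n$, multiplication embeds the
tensor product of the holomorphic and the antiholomorphic functions in the
space of all functions; this is seen by comparing Taylor coefficients. Given
an identity between finite sums of such products, we may therefore apply a
linear operation to the holomorphic factors alone. We call this
\emph{separation of variables}.

\section{Genus-one correlation functions and criteria for modular invariance}

In this section, $F$ is any conformal full field algebra over
$V^L\otimes V^R$. Put
$\mathbb U(z)=\U^L(q_z)\U^R(q_{-\bar z})e^{-\pi iL^R(0)}$. By (F1),
$\mathbb U(z+1)=\mathbb U(z)$. The trace studied in \cite{HK2} is
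\begin{equation}\label{fulltrace}
\tr_Fm_k(\mathbb U(z_1)u_1,\dots,\mathbb U(z_k)u_k;q_{z_1},\dots,q_{z_k})\,
q^{L^L(0)-c^L/24}\,\bar q^{\,L^R(0)-c^R/24},
\end{equation}
where $\bar q^{\,s}=q_{-\bar\tau}^s$. Write $\hat w=e^{-\pi iL(0)}w$. The
operator $\BY(\mathbb U(z)(w^L\otimes w^R);q_z,\overline{q_z})$ is a finite sum
of operators $\Y^L[w^L,z]\otimes\Y^R[\hat w^R,-\bar z]$. Hence on $C_k$, the
series (\ref{fulltrace}) is a finite sum of products of a chiral trace at
$(z_1,\dots,z_k;\tau)$ and a chiral trace at
$(-\bar z_1,\dots,-\bar z_k;-\bar\tau)$. In particular, it extends to a
multivalued analytic function on $X_k\times X_k$ when the two sets of
variables are made independent.

\begin{thm}\label{periodic}
The series {\rm(\ref{fulltrace})} converges absolutely on $D_k$. Its sum
extends uniquely to a real-analytic function
$Z_k(u_1,\dots,u_k;z_1,\dots,z_k;\tau)$ on $X_k$. This function is symmetric
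in the pairs $(u_j,z_j)$ and has periods $1$ and $\tau$ in each $z_j$.
\end{thm}
\pf
Continue the chiral factors along a path in $D_k$. By Lemma \ref{expansion},
we get an absolutely convergent series in $q$ and $\bar q$ whose coefficients
continue those of (\ref{fulltrace}). By (F4) it is the series
(\ref{fulltrace}) itself. So on $D_k$ the sum is single-valued, real-analytic,
symmetric and of period $1$ in each $z_j$. On $C_k$, cyclicity of the trace
gives
\[
Z_k(u_1,\dots,u_k;z_1,\dots,z_k;\tau)
=Z_k(u_k,u_1,\dots,u_{k-1};z_k-\tau,z_1,\dots,z_{k-1};\tau).
\]
That is, lowering the highest point by $\tau$ does not change the value.

Any point of $X_k$, together with a neighborhood, can be moved into $D_k$ by
adding multiples of $\tau$ to the $z_j$. Call the point \emph{generic} if the
$\Im z_j$ are distinct modulo $\Z\Im\tau$. For a generic point, any two ways of
moving it into $D_k$ differ by repeatedly lowering the highest point by
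$\tau$, so they give the same value. By continuity this holds at all points,
and it defines the extension. Uniqueness holds because $X_k$ is connected.
\epfv

The function $Z_1$ does not depend on $z_1$, and we write it as $Z_1(u;\tau)$.
Note that
\begin{equation}\label{positive}
Z_1(\one;i)=e^{\pi(c^L+c^R)/12}\sum_{r,s}e^{-2\pi(r+s)}\dim F_{(r,s)}>0.
\end{equation}

\begin{lemma}\label{ope}
Suppose that $(z_1,\dots,z_{k-2},z_k;\tau)$ is generic and that
$z=z_{k-1}-z_k$ is small and nonzero. Then
\begin{multline}\label{opeformula}
Z_k(u_1,\dots,u_k;z_1,\dots,z_k;\tau)\\
=Z_{k-1}(u_1,\dots,u_{k-2},\BY(u_{k-1};z,\bar z)u_k;
z_1,\dots,z_{k-2},z_k;\tau).
\end{multline}
\end{lemma}
\pf
By symmetry and periodicity, we may assume that
$(z_1,\dots,z_{k-2},z_k;\tau)\in C_{k-1}$. For $\Im z<0$, apply Theorem
\ref{huang}(b) to the left and right factors. In the right factors,
$\log(-\bar z)=\overline{\log z}-\pi i$, so $L(0)$-conjugation gives
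\begin{equation}\label{hat}
\X(\hat w_1,-\bar z)\hat w_2=e^{-\pi iL(0)}\X(w_1,\bar z)w_2.
\end{equation}
Now (F3) gives (\ref{opeformula}) for $\Im z<0$. Both sides are real-analytic
on a punctured disc, so they agree on all of it.
\epfv

\begin{defn}
{\rm Let
$M=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)
\in SL(2,\Z)$ and $J=\gamma\tau+\delta$. Let $J^{-L}$ act on $F_{(r,s)}$ as
$J^{-r}\bar J^{-s}$; by (F1), this is independent of the choice of $\log J$.
Define
\begin{multline*}
(Z_k|M)(u_1,\dots,u_k;z_1,\dots,z_k;\tau)\\
=Z_k\Bigl(J^{-L}u_1,\dots,J^{-L}u_k;\frac{z_1}J,\dots,\frac{z_k}J;
\frac{\alpha\tau+\beta}J\Bigr).
\end{multline*}
We say that $F$ is \emph{invariant under} $M$ if $Z_k|M=Z_k$ for all $k$, and
\emph{modular invariant} if this holds for all $M$.}
\end{defn}

This is a right action, so it suffices to test the generators
$S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
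$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let
\[
\B(F)=\bigoplus_n\B(W_n^L)\otimes\B(W_n^R),
\]
and identify $f^L\otimes f^R$ with the function
$(w^L\otimes w^R,\tau)\mapsto f^L(w^L;\tau)f^R(\hat w^R;-\bar\tau)$. By
separation of variables, this identification is injective. Clearly
$Z_1\in\B(F)$.

\begin{thm}\label{criterion}
{\rm(a)} $F$ is invariant under $M$ if and only if $Z_1|M=Z_1$.

{\rm(b)} $F$ is invariant under $T$ if and only if $c^L\equiv c^R\pmod{24}$.

{\rm(c)} We have $Z_1|S=(S\otimes S^{-1})Z_1\in\B(F)$. Thus $F$ is invariant
under $S$ if and only if $(S\otimes S^{-1})Z_1=Z_1$.
\end{thm}
\pf
(a) Since $J^{-L}\BY(u;z,\bar z)=\BY(J^{-L}u;z/J,\bar z/\bar J)J^{-L}$, the
functions $Z_k|M$ also satisfy (\ref{opeformula}), for a dense open set of
$(z_1,\dots,z_{k-2},z_k;\tau)$. So if $Z_{k-1}|M=Z_{k-1}$, then $Z_k|M-Z_k$
vanishes when $z_{k-1}$ is near $z_k$. By real-analyticity and continuity, it
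vanishes everywhere.

(b) By (F1), $Z_1|T=e^{-2\pi i(c^L-c^R)/24}Z_1$, and $Z_1\ne0$ by
(\ref{positive}).

(c) Put $\sigma=-\bar\tau$. Then $\tau\mapsto-1/\tau$ induces
$\sigma\mapsto-1/\sigma$, and $\overline{\log(-1/\tau)}=-\log\sigma$. So $S$
acts on the right factors by
$f^R(\hat w;\sigma)\mapsto f^R(\sigma^{-L(0)}\hat w;-1/\sigma)$, which is
$S^{-1}$.
\epfv

To write (c) in coordinates, let $\mu$ run over bases of the spaces of
intertwining operators of types $\binom{W}{W_n^L\,W}$, with $W$ irreducible,
and let $\nu$ do the same for $W_n^R$. The corresponding traces $\Phi_\mu$ and
$\Phi_\nu$ are bases of $\B(W_n^L)$ and $\B(W_n^R)$, by Corollary
\ref{independent} below. Write $S\Phi_\mu=\sum_\kappa S_{\mu\kappa}\Phi_\kappa$,
and similarly on the right. The $n$-th component of $Z_1$ is
$\sum d^n_{\mu\nu}\Phi_\mu\otimes\Phi_\nu$. Here $d^n_{\mu\nu}$ is the sum,
over the summands of $F$, of the coefficient of $\mu\otimes\nu$ in the part of
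$\BY$ that maps the summand to itself. Hence $F$ is invariant under $S$ if and
only if
\begin{equation}\label{matrix}
\sum_{\mu,\nu}d^n_{\mu\nu}\,S_{\mu\kappa}\,(S^{-1})_{\nu\lambda}
=d^n_{\kappa\lambda}\qquad\text{for all }n,\kappa,\lambda.
\end{equation}
This is the linear system of \cite{HK2}.

\section{Vacuum terms of chiral two-point functions}

This section concerns a single algebra $V$ and uses only Sections 1 and 2. We
set $z_1=z$ and $z_2=0$, and consider the sets of points $(z;\tau)$ given by
\begin{gather*}
\Sigma^-=\{-\Im\tau<\Im z<0\},\qquad\Sigma^+=\{0<\Im z<\Im\tau\},\\
\Omega=\Sigma^-\cup\Sigma^+\cup\{\Im z=0,\ -1<z<0\}.
\end{gather*}
Then $\Sigma^-$ is the slice of $C_2$, and $\Omega$ is a simply connected open
subset of the slice of $D_2$.

Let $f\in\B(W^p)$, $\X\in\V_{aa'}^p$, $w\in W^a$ and $w'\in W^{a'}$. By
Theorems \ref{genus0} and \ref{huang}, the series $f(\X(w,z)w';\tau)$, with
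$-\pi<\arg z<0$, converges for small $z$ and extends to a holomorphic function
\[
G_{f,\X}(w,w';z;\tau)
\]
on $\Omega$. It is bilinear in $f$ and $\X$. We often omit $w$ and $w'$.

The \emph{vacuum term} of a function with a $q$-expansion is its coefficient
$g_0(z)$ of $q^{-c/24}$. By Condition \ref{vac}, only $V_{(0)}=\C\one$ can
contribute to the vacuum term of a trace. For $\Im z>0$, put
\[
N_a(w,w';z)=\tr_{V_{(0)}}\Y_{a'a}^e[w']\,q_z^{L(0)}\,\Y_{ae}^a[w].
\]
This is a series in the powers $q_z^r$, $r\in h_a+\N$. If $w$ and $w'$ are of
lowest weight, the coefficient of $q_z^{h_a}$ is a nonzero multiple of the
canonical pairing of $w'$ with $w$. Hence
\begin{equation}\label{N}
N_a\not\equiv0,\qquad N_a(w,w';z+1)=e^{2\pi ih_a}N_a(w,w';z).
\end{equation}

\begin{lemma}\label{key}
Let $\Y\in\V_{pb}^b$ and $\X\in\V_{aa'}^p$ be nonzero, and let
$G=G_{\Phi_\Y,\X}$.

{\rm(a)} On $\Omega$, the function $G$ has a $q$-expansion. Its vacuum term is
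zero unless $b=p=e$. If $b=p=e$, the vacuum term is a nonzero multiple of
$N_{a'}(w',w;-z)$ for $\Im z<0$.

{\rm(b)} On $\Sigma^+$, the function $G(z-\tau;\tau)$ has a $q$-expansion. Its
vacuum term is zero unless $b=a$. If $b=a$, the vacuum term is
$\langle\Y,\X\rangle N_a(w,w';z)$.
\end{lemma}
\pf
Write the iterate of $\Y$ and $\X$ as in (\ref{assoc}), with
$\Y_j^1\in\V_{ad_j}^b$ and $\Y_j^2\in\V_{a'b}^{d_j}$. By Theorem
\ref{huang}(b) and (\ref{trace}), on $\Sigma^-$ we have
\begin{equation}\label{two}
G(z;\tau)=q^{-c/24}\sum_j\tr_{W^b}
\Y_j^1[w]\,q_{-z}^{L(0)}\,\Y_j^2[w']\,q_{\tau+z}^{L(0)}.
\end{equation}
Here the exponents of $q$ are the weights of $W^b$, shifted by $-c/24$. By
Lemma \ref{expansion}, the vacuum term vanishes on all of $\Omega$ unless
$b=e$. If $b=e$, then $p=e$ and all $d_j=a'$, so the nonzero tensor
$\sum_j\Y_j^1\otimes\Y_j^2$ is a multiple of $\Y_{aa'}^e\otimes\Y_{a'e}^{a'}$.
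This proves (a).

Replace $z$ by $z-\tau$ in (\ref{two}) and use cyclicity. On $\Sigma^+$ we get
\[
G(z-\tau;\tau)=q^{-c/24}\sum_j\tr_{W^{d_j}}
\Y_j^2[w']\,q_{z}^{L(0)}\,\Y_j^1[w]\,q_{\tau-z}^{L(0)}.
\]
Now only the terms with $d_j=e$ contribute to the vacuum term. Such terms
occur only if $b=a$, and then they add up to
$\langle\Y,\X\rangle\,\Y_{ae}^a\otimes\Y_{a'a}^e$. This proves (b).
\epfv

\begin{cor}\label{independent}
The map $\bigoplus_b\V_{pb}^b\to\B(W^p)$ given by $\Y\mapsto\Phi_\Y$ is an
isomorphism.
\end{cor}
\pf
If $\sum_b\Phi_{\Y_b}=0$, then Lemma \ref{key}(b) gives
$\langle\Y_a,\X\rangle=0$ for all $a$ and $\X$. So $\Y_a=0$ by Lemma
\ref{nondeg}.
\epfv

\begin{lemma}\label{span}
Fix $a$. For each $p$, let $\{\X_{p,l}\}_l$ be a basis of $\V_{aa'}^p$ and let
$f_{p,l}\in\B(W^p)$. If $\sum_{p,l}G_{f_{p,l},\X_{p,l}}=0$ for all $w$ and
$w'$, then all $f_{p,l}=0$.
\end{lemma}
\pf
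Expand at $z=0$. For each $\tau$, the functional $(f_{p,l}(\cdot\,;\tau))$ on
$\bigoplus_{p,l}W^p$ kills the coefficients of all the series
$(\X_{p,l}(w,z)w')$. By the commutator formula, these coefficients span a
submodule. If it were proper, a nonzero module map to some $W^p$ would vanish
on it. By Schur's lemma, this would be a nontrivial linear relation among the
$\X_{p,l}$.
\epfv

Let $\K$ be the space of all $f\in\B(V)$ such that
\begin{equation}\label{K}
G_{f,\X}(w,w';z-1;\tau)=e^{2\pi ih_a}G_{f,\X}(w,w';z;\tau)
\quad\text{on }\Sigma^-
\end{equation}
for all $a\in\A$, $\X\in\V_{aa'}^e$, $w\in W^a$ and $w'\in W^{a'}$.

\begin{prop}\label{chiral}
$\dim\K\le1$.
\end{prop}
\pf
Let $f\in\K$ and $0\ne\X\in\V_{aa'}^e$, and put $\tau'=-1/\tau$. The
parallelogram
\[
R=\{-s-t\tau\mid0<s<1,\ -1<t<1\}
\]
lies in the fiber of $\Omega$ over $\tau$. Multiplication by $\tau'$ sends
$-s-t\tau$ to $t-s\tau'$, which lies in the fiber of $\Sigma^-$ over $\tau'$.
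For $z\in R$ we have
\[
G_{Sf,\X}(w,w';z;\tau)
=G_{f,\X}(\tau'^{L(0)}w,\tau'^{L(0)}w';\tau'z;\tau').
\]
Indeed, for small $z$ with $t>0$ this is $L(0)$-conjugation, and both sides
are holomorphic on $R$. Since $\tau'(z+\tau)=\tau'z-1$, condition (\ref{K})
gives
\[
G_{Sf,\X}(z;\tau)=e^{2\pi ih_a}G_{Sf,\X}(z-\tau;\tau)
\]
on the upper half of $R$, and hence on $\Sigma^+$.

Write $Sf=\sum_b\mu_b\Phi_{Y_b}$, where $Y_b\in\V_{eb}^b$ is the vertex
operator map of $W^b$, and suppose that $\mu_e=0$. Taking vacuum terms in the
last identity by Lemma \ref{key}, we get
\[
0=\mu_a\langle Y_a,\X\rangle N_a.
\]
By Lemma \ref{nondeg} and (\ref{N}), $\mu_a=0$. As $a$ is arbitrary, $Sf=0$,
and so $f=0$. Thus the linear functional $f\mapsto\mu_e$ is injective on $\K$.
\epfv

\section{Modular invariance}

In this section, $F$ is the diagonal algebra of Theorem \ref{diagonal}. Let
$\E$ be the space of all $\phi\in\B(F)$ with the following property: for any
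$u,u'\in F$, there is a real-analytic function $H(z;\tau)$ on
$\{z\notin\Z+\Z\tau\}$, with periods $1$ and $\tau$ in $z$, such that
\[
H(z;\tau)=\phi(\BY(u;z,\bar z)u';\tau)\qquad\text{for small }z\ne0.
\]

\begin{thm}\label{unique}
$\dim\E\le1$.
\end{thm}
\pf
By Corollary \ref{independent}, each $\phi\in\E$ can be written uniquely as
\[
\phi=\sum_{p,b,j}\Phi_{\Y_{pb;j}^b}\otimes f_{p,b,j},
\qquad f_{p,b,j}\in\B(W^{p'}).
\]
We show that the linear map $\phi\mapsto f_{e,e,1}$ takes values in $\K$ and is
injective. The theorem then follows from Proposition \ref{chiral}.

Fix $a$, and write $\X_{p,l}=\Y_{aa';l}^p$ and
$\X'_{p,l}=\Y_{a'a;l}^{\prime\,p'}$. Take $u=w\otimes y\in W^a\otimes W^{a'}$
and $u'=w'\otimes y'\in W^{a'}\otimes W^a$. By the definition of $\BY$ and
(\ref{hat}), on $\Sigma^-$ we have
\begin{equation}\label{H}
H(z;\tau)=\sum_{p,b,j,l}G_{\Phi_{\Y_{pb;j}^b},\X_{p,l}}(w,w';z;\tau)\;
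G_{f_{p,b,j},\X'_{p,l}}(\hat y,\hat y';-\bar z;-\bar\tau).
\end{equation}
The first factors are holomorphic on $\Omega$. The second factors continue
antiholomorphically to $\Omega$, by Theorem \ref{huang}(a). With these
continuations, (\ref{H}) holds on $\Omega$.

First we use the period $1$. In the identity $H(z+1;\tau)=H(z;\tau)$ on
$\Sigma^-$, separate variables and take the vacuum terms of the holomorphic
factors. By Lemma \ref{key}(a), only the term with $p=b=e$ survives. By
(\ref{N}), its holomorphic factor is nonzero for suitable $w$ and $w'$, and it
is multiplied by $e^{-2\pi ih_a}$ under $z\mapsto z+1$. Hence its
antiholomorphic factor
\[
G_{f_{e,e,1},\X'_{e,1}}(\hat y,\hat y';-\bar z;-\bar\tau)
\]
is multiplied by $e^{2\pi ih_a}$. This is (\ref{K}) for the label $a'$. As
$a$, $y$ and $y'$ are arbitrary, $f_{e,e,1}\in\K$.

Now suppose that $f_{e,e,1}=0$. We use the period $\tau$. In the identity
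$H(z-\tau;\tau)=H(z;\tau)$ on $\Sigma^+$, again separate variables and take
the vacuum terms of the holomorphic factors. The right-hand side gives $0$, by
Lemma \ref{key}(a). The left-hand side is given by Lemma \ref{key}(b). Since
$N_a\not\equiv0$, we obtain
\[
\sum_{p,l}G_{g_{p,l},\X'_{p,l}}(\hat y,\hat y';\bar\tau-\bar z;-\bar\tau)=0,
\qquad\text{where }
g_{p,l}=\sum_j\langle\Y_{pa;j}^a,\X_{p,l}\rangle f_{p,a,j}.
\]
The point $(\bar\tau-\bar z;-\bar\tau)$ ranges over all of $\Sigma^-$. So all
$g_{p,l}$ vanish by Lemma \ref{span}, and then all $f_{p,a,j}$ vanish by Lemma
\ref{nondeg}. As $a$ is arbitrary, $\phi=0$.
\epfv

\begin{thm}\label{main}
The diagonal conformal full field algebra over $V\otimes V$ is modular
invariant.
\end{thm}
\pf
By Theorem \ref{periodic} and Lemma \ref{ope}, $Z_1\in\E$, with
$H(z;\tau)=Z_2(u,u';z,0;\tau)$. Also $Z_1|S\in\E$: it lies in $\B(F)$ by
Theorem \ref{criterion}(c), and we can take $H=(Z_2|S)(u,u';z,0;\tau)$, since
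$z\mapsto-z/\tau$ carries the periods $1$ and $\tau$ to $-1/\tau$ and $-1$.

By Theorem \ref{unique}, $Z_1|S=\kappa Z_1$ for some $\kappa\in\C$. At
$u=\one$ and $\tau=i$, the functions $Z_1|S$ and $Z_1$ take the same value,
which is nonzero by (\ref{positive}). So $\kappa=1$. By Theorem
\ref{criterion}, $F$ is invariant under $S$, and it is invariant under $T$
because $c^L=c^R$.
\epfv

For the diagonal algebra, the matrices $d^n$ in (\ref{matrix}) are identity
matrices. We thus recover the symmetry from which Theorem \ref{main} was
deduced in \cite{HK2}.

\begin{cor}
The matrix of $S$ on $\B(W^{p'})$ in the basis given by the
$\Y_{p'b';j}^{\prime\,b'}$ is the transpose of the matrix of $S$ on $\B(W^p)$
in the basis given by the $\Y_{pb;j}^b$.
\end{cor}

\end{document}
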